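\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}^{n-1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Viscosity solutions with measurable and measure data]{Viscosity solutions of the $p$-Laplace equation with measurable and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$p$-Laplace equation, viscosity solutions, measure data, contact sets}
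\subjclass[2020]{35J92, 35D40, 35D30, 31C45}

\begin{abstract}
We show that viscosity supersolutions of $-\Delta_p u=f$ are weak supersolutions as soon as $f\in L^n$, with no continuity assumption on $f$. For every $1<p<\infty$ the exponent $n$ is optimal. The proof goes through a third notion of solution, which prescribes the volume of the set of barriers touching the graph of $u$ above a given set. This notion extends to arbitrary nonnegative measure data: a function is $p$-superharmonic if and only if its contact map does not increase volume, and its Riesz measure is the first order loss of volume. We also recover the density of the Riesz measure from test functions, and the size of its singular part from the set where $u$ cannot be touched.
\end{abstract}
\maketitle

\section{Introduction}

The $p$-Poisson equation
\begin{equation}\label{eq:main}
-\Delta_p u:=-\diver(\abs{Du}^{p-2}Du)=f,\qquad 1<p<\infty,
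\end{equation}
in a domain $\Omega\subset\R^n$ can be interpreted by integrating against test functions or by touching the graph of $u$ with them. The first interpretation gives weak solutions. It makes sense when $f$ is an integrable function or a measure, and it is the basis of nonlinear potential theory \cite{hkm}, \cite{km}. The second gives viscosity solutions. It is pointwise, but it is normally used only when $f$ is continuous.

Juutinen, Lindqvist and Manfredi \cite{jlm} proved that the two interpretations agree for $f\equiv0$. Julin and Juutinen \cite{jj} found a direct argument, based on infimal convolutions and Aleksandrov's theorem, which covers every continuous $f$. Their argument has been adapted to many other equations, see e.g.\ \cite{mo}, \cite{si}. Continuity is used in it in an essential way, because the convolution replaces $f$ by its infimum over small balls. For uniformly elliptic equations, measurable data are usually handled by enlarging the class of test functions to a Sobolev space \cite{ccks}.

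In this paper, we ask how much of the weak theory can be recovered by touching alone. Our first answer concerns functions $f$. Suppose that $f$ is a real number at every point, and that $u$ passes the viscosity test with $f(x_0)$ at every contact point $x_0$. We prove that $u$ is a weak supersolution if $f\in L^n_{\loc}$, and we give an exact converse (Theorem \ref{thm:equiv}). We also construct a Lipschitz function which, for every $p$, is a viscosity solution with a right-hand side in $L^s$ for all $s<n$, but is not a weak supersolution (Theorem \ref{thm:example}). Thus the threshold is $n$. It does not depend on $p$, and it lies above the exponent $n/p$ that governs the continuity of weak solutions.

Our starting point is a volume estimate. Let $q=p/(p-1)$ and slide the barriers
\[
y\mapsto c-\frac{\abs{x-y}^q}{q\,t^{q-1}}
\]
up until they touch the graph of $u$. Let $V_t(E)$ be the set of those vertices $x$ for which contact occurs above $E$. If $u$ is smooth, the vertex belonging to the contact point $y$ is $y+t\abs{Du}^{p-2}Du$, and the Jacobian of this map is $1+t\Delta_pu+O(t^2)$. We show that for $f\in L^n_{\loc}$ the inequality $-\Delta_pu\ge f$ is \emph{equivalent} to
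\begin{equation}\label{eq:intro-vol}
\abs{V_t(E)}\le\int_E\Bigl(1-\frac{tf}{n}\Bigr)_+^n\,dy\qquad\text{for all $E$ and $t$}.
\end{equation}
The same proof applies to the degenerate and the singular range of $p$.

Unlike the viscosity test at a point, the volume $\abs{V_t(E)}$ also detects singular measures. This gives our second answer. A function is $p$-superharmonic if and only if $\abs{V_t(E)}\le\abs{E}$, and then its Riesz measure is the weak limit of
\[
E\mapsto\frac{\abs{E}-\abs{V_t(E)}}{t}
\]
as $t\to0$ (Theorem \ref{thm:riesz}). So $-\Delta_pu=\mu$ can be defined without derivatives for every nonnegative Radon measure $\mu$, much as Aleksandrov did for the Monge--Amp\`ere equation. Moreover, the density of $\mu$ is the pointwise $p$-Laplacian of $u$ almost everywhere. The set that no barrier touches has measure $O(t)$, and the coefficient of $t$ is comparable to the singular mass of $\mu$ (Theorem \ref{thm:pointwise}). The upper bound holds with the sharp constant one for all $n$ and $p$.

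Several ingredients come from earlier work. Estimating a set of vertices by the area formula and the arithmetic-geometric mean inequality is the Aleksandrov--Bakelman--Pucci method in the form given to it by Cabr\'e \cite{ca} and Savin \cite{sa}. For operators of $p$-Laplace type see \cite{acp}, and \cite{kim} for contact sets defined by the power $q$. The behaviour of Laplacian bounds under the Hopf--Lax semigroup has been studied in metric geometry \cite{ms}, \cite{gms}. Second order expansions almost everywhere for uniformly elliptic inequalities go back to Trudinger \cite{tr}, and the detection of singular measures by a weak type estimate has a classical model in \cite{lo}. A weak-$L^1$ bound for the approximate derivative of $\abs{Du}^{p-2}Du$ under measure data was obtained recently by De Filippis, Kuusi and Mingione; see the account in \cite[Section 1.5]{bdn}. To our knowledge, the threshold $L^n$, the equivalence with \eqref{eq:intro-vol} and the description of the Riesz measure by contact sets are new.

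There are two limitations. We treat singular data only when they are nonnegative. Also, our statements about second derivatives hold almost everywhere, and they do not advance the open problems on everywhere regularity discussed in \cite{bdn}.

\tableofcontents

\section{Notions of solutions}\label{sec:notions}

We write $q=p/(p-1)$, $A(\xi)=\abs{\xi}^{p-2}\xi$, $a_+=\max(a,0)$ and $f^-=(-f)_+$. A function $u\colon\Omega\to(-\infty,\infty]$ is called \emph{admissible} if it is lower semicontinuous and finite on a dense set. If $u$ is measurable and locally bounded below, we set
\[
u_*(x)=\lim_{r\to0}\operatorname*{ess\,inf}_{B_r(x)}u .
\]
This function is lower semicontinuous, and $u_*\le u$ a.e.

\begin{definition}
Let $f\in L^1_{\loc}(\Omega)$. We call $u\in W^{1,p}_{\loc}(\Omega)$ a \emph{weak supersolution} to \eqref{eq:main} if
\[
\int_\Omega A(Du)\cdot D\psi\,dx\ge\int_\Omega f\psi\,dx\qquad\text{for all }0\le\psi\in C_0^\infty(\Omega).
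\]
\end{definition}

By mollification, bounded nonnegative functions in $W^{1,p}$ with compact support may also be used as $\psi$.

A function $u\colon\Omega\to(-\infty,\infty]$ is \emph{$p$-superharmonic} if it is lower semicontinuous, is not identically infinite, and obeys the comparison principle with respect to $p$-harmonic functions. We use the following facts from \cite{l}, \cite[Chapter 7]{hkm} and \cite{km}.
\begin{enumerate}
\item Being $p$-superharmonic is a local property. Continuous weak supersolutions with $f\equiv0$ have it, and it is preserved by increasing limits that are not identically infinite.
\item If $u$ is $p$-superharmonic, then $u=u_*$, $u\in L^r_{\loc}$ for some $r>p-1$, and each $\min(u,k)$ is a weak supersolution with $f\equiv0$. With $Du:=\lim_k D\min(u,k)$, the field $A(Du)$ is locally integrable and $\mu=-\diver A(Du)$ is a nonnegative Radon measure, the \emph{Riesz measure} of $u$.
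\end{enumerate}

In the next definition, $f$ is a function and not an equivalence class.

\begin{definition}\label{def:visc}
Let $u$ be admissible and $f\colon\Omega\to\R$. The \emph{viscosity inequality} holds at $x_0$ if $u(x_0)=\infty$, or if both of the following are true.
\begin{enumerate}
\item[(a)] If $\phi$ is of class $C^2$ near $x_0$, $u-\phi$ has a local minimum at $x_0$ and $D\phi(x_0)\ne0$, then $-\Delta_p\phi(x_0)\ge f(x_0)$.
\item[(b)] If $u(x)\ge u(x_0)-o(\abs{x-x_0}^q)$ as $x\to x_0$, then $f(x_0)\le0$.
\end{enumerate}
We call $u$ a \emph{viscosity supersolution} to \eqref{eq:main} if this holds at every point. It is a \emph{viscosity solution} if, in addition, $-u$ is a viscosity supersolution with right-hand side $-f$.
\end{definition}

\begin{remark}
The function $\phi=-a\abs{x-x_0}^q$ satisfies $-\Delta_p\phi=n(aq)^{p-1}$. For $p\le2$ it is of class $C^2$, so (b) is part of the definition used in \cite{jj}. For $p>2$, condition (b) is an addition, but it is automatic when $f$ is continuous, by an argument as in \cite{bd}. Indeed, suppose that (b) fails at $x_0$, and take $a>0$ with $n(aq)^{p-1}<f$ near $x_0$. For $z$ close to $x_0$, the minimum of $u+a\abs{\,\cdot-z}^q$ over a fixed small ball around $x_0$ is interior, and by (a) it can be attained only at $z$. Hence $\abs{u(z)-u(z')}\le a\abs{z-z'}^q$, and $u$ is constant near $x_0$. The test function $u(x_0)-\abs{x-x_0}^4$ now gives $f(x_0)\le0$, a contradiction. In particular, our results contain the equivalence theorems of \cite{jlm} and \cite{jj} for the $p$-Laplacian.
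\end{remark}

Finally, we introduce the contact sets. For an admissible $u$, a ball $B\Subset\Omega$ and $t>0$, let
\[
K_t(z)=\frac{\abs{z}^q}{q\,t^{q-1}},\qquad
u_t(x)=\min_{y\in\overline B}\bigl(u(y)+K_t(x-y)\bigr),\quad x\in\R^n,
\]
and let $Y_t(x)$ be the set of minimizers. If $y\in Y_t(x)$, we call $x$ a \emph{vertex} of $y$. For $E\subset B$ we put
\[
V_t(E)=\{x\in\R^n: Y_t(x)\cap E\ne\emptyset\},
\]
and we denote by $C_t$ the set of points of $B$ that have a vertex. The dependence on $B$ is not displayed. The exponent $q$ is chosen so that
\begin{equation}\label{eq:dual}
A(DK_t(z))=z/t .
\end{equation}
By Lemma \ref{lem:basic}, $u_t$ is locally Lipschitz, and at its points of differentiability $Y_t(x)$ consists of the single point
\[
T_t(x)=x-tA(Du_t(x)).
\]
Hence $E\mapsto\abs{V_t(E)}$ is a Borel measure on $B$, the image of Lebesgue measure under $T_t$.

\begin{definition}
Let $u$ be admissible and let $f\colon\Omega\to\R$ be measurable.
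\begin{enumerate}
\item We call $u$ an \emph{Aleksandrov supersolution} to \eqref{eq:main} if
\begin{equation}\label{eq:vol}
\abs{V_t(E)}\le\int_E\Bigl(1-\frac{tf}{n}\Bigr)_+^n\,dy
\end{equation}
for all balls $B\Subset\Omega$, all $t>0$ and all Borel sets $E\subset B$.
\item We call $u$ an \emph{essential viscosity supersolution} if the viscosity inequality holds outside a set $N$ such that $\abs{N}=0$ and $\abs{V_t(N\cap B)}=0$ for all $B$ and $t$.
\end{enumerate}
\end{definition}

Viscosity supersolutions correspond to $N=\emptyset$. The condition on $V_t(N\cap B)$ cannot be dropped, as $u=\abs{x_1}$ shows.

\section{The volume estimate and the Lipschitz case}\label{sec:lip}

Our first result requires no integrability of $f$.

\begin{theorem}\label{thm:vol}
Let $f\colon\Omega\to\R$ be measurable. Every essential viscosity supersolution to \eqref{eq:main} is an Aleksandrov supersolution.
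\end{theorem}

The proof uses the following lemma, which transfers second order information from a vertex to its contact point.

\begin{lemma}\label{lem:jet}
Suppose that $\xi\ne0$, $X$ is symmetric, and
\[
u_t(x+h)\ge u_t(x)+\xi\cdot h+\tfrac12Xh\cdot h+o(\abs{h}^2).
\]
Then $Y_t(x)=\{y\}$ with $y=x-tA(\xi)$, and the eigenvalues $b_1,\dots,b_n$ of $t\,DA(\xi)X$ are real and at most $1$. If $y\in B$ and the viscosity inequality holds at $y$, then $b_i<1$ for all $i$, and
\begin{equation}\label{eq:harm}
\sum_{i=1}^n\frac1{1-b_i}\le n-tf(y).
\end{equation}
\end{lemma}

\begin{proof}
The first claim is in Lemma \ref{lem:basic} (i). The kernel is smooth near $x-y\neq0$, and by \eqref{eq:dual}
\[
M:=D^2K_t(x-y)=(t\,DA(\xi))^{-1}.
\]
Since $u(y)+K_t(\,\cdot-y)$ touches $u_t$ from above at $x$, we have $X\le M$. In a suitable orthonormal basis, $M^{-1/2}XM^{-1/2}=\diag(b_i)$, and so $b_i\le1$.

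Given $r_1,\dots,r_n\in\R$, let $R=M^{-1/2}\diag(r_i)M^{1/2}$. For small $k$,
\begin{align*}
u(y+k)&\ge u_t(x+Rk)-K_t\bigl(x-y+(R-I)k\bigr)\\
&\ge u(y)+\xi\cdot k+\tfrac12\bigl(R^TXR-(R-I)^TM(R-I)\bigr)k\cdot k+o(\abs{k}^2).
\end{align*}
For a test function with gradient $\xi$ we have $t\Delta_p\phi=\tr(M^{-1}D^2\phi)$. Condition (a) therefore gives
\[
\sum_i\bigl(b_ir_i^2-(r_i-1)^2\bigr)\le-tf(y).
\]
The left side is unbounded in $r_i$ if $b_i=1$. Hence $b_i<1$, and the choice $r_i=1/(1-b_i)$ yields \eqref{eq:harm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
Fix $B$ and $t$, and write $T=T_t$. Let $W$ be the set of points $x$ at which $u_t$ is differentiable and $T(x)\in B$, and let $W_0=\{x\in W:T(x)=x\}$. We claim that $T$ is approximately differentiable a.e.\ in $W$, and that its Jacobian $J$ satisfies
\begin{equation}\label{eq:jac}
J(x)\Bigl(1-\frac{tf(T(x))}{n}\Bigr)_+^n\ge1\qquad\text{for a.e. }x\in W.
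\end{equation}

At a.e.\ $x\in W_0$ we have $J(x)=1$. Also $f(x)\le0$, by Lemma \ref{lem:flat} and condition (b). This gives \eqref{eq:jac} on $W_0$.

Let $x_0\in W\setminus W_0$. Since $Y_t$ has a closed graph, $Y_t(x)$ is close to $T(x_0)\neq x_0$ when $x$ is close to $x_0$. Near $x_0$, the function $u_t$ is thus an infimum of functions with uniformly bounded Hessians, and so it is semiconcave. By Aleksandrov's theorem \cite[Theorem 14.25]{v}, at a.e.\ $x\in W\setminus W_0$ it has a second order expansion with some Hessian $X$, and $Du_t$, restricted to the set where it exists, is differentiable with derivative $X$. Moreover, $T(x)\notin N$ for a.e.\ $x\in W$. At such points $DT=I-t\,DA(Du_t)X$, and so $J=\prod_i(1-b_i)$. Now \eqref{eq:jac} follows from \eqref{eq:harm} and the arithmetic-geometric mean inequality.

After removing a null set from $W$, the area formula holds for $T$ on $W$, see \cite[3.1.8 and 3.2.5]{fe}. By Lemma \ref{lem:basic} (iv), a.e.\ point of $B$ has at most one preimage. Hence
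\[
\int_W h(T(x))J(x)\,dx\le\int_B h\,dy
\]
for Borel functions $h\ge0$. As $J>0$ a.e., preimages of null sets are null, and the inequality holds for all measurable $h\ge0$. Taking $h=\mathbf 1_E(1-tf/n)_+^n$ and using \eqref{eq:jac}, we obtain \eqref{eq:vol}.
\end{proof}

From now on we assume, unless otherwise stated, that
\begin{equation}\label{eq:f}
f\colon\Omega\to\R,\qquad f\in L^1_{\loc}(\Omega),\qquad f^-\in L^n_{\loc}(\Omega).
\end{equation}
By dominated convergence, this implies
\begin{equation}\label{eq:dct}
\frac1t\Bigl(1-\Bigl(1-\frac{tf}n\Bigr)_+^n\Bigr)\to f\quad\text{in }L^1_{\loc}(\Omega)\text{ as }t\to0.
\end{equation}
For Lipschitz functions, the weak formulation is now obtained by differentiating \eqref{eq:vol} at $t=0$.

\begin{theorem}\label{thm:lip}
A locally Lipschitz Aleksandrov supersolution to \eqref{eq:main} is a weak supersolution.
\end{theorem}

\begin{proof}
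By a partition of unity, it is enough to consider $0\le\psi\in C_0^\infty(B)$ for a ball $B\Subset\Omega$. By \eqref{eq:vol},
\begin{equation}\label{eq:diffq}
\int_{\R^n}\frac{\psi(x)-\psi(T_t(x))}{t}\,dx\ge\int_B\frac\psi t\Bigl(1-\Bigl(1-\frac{tf}n\Bigr)_+^n\Bigr)\,dy .
\end{equation}
The right side tends to $\int f\psi$. For small $t$, the integrand on the left vanishes outside $B$ by Lemma \ref{lem:basic} (ii).

Let $x\in B$ and $y\in Y_t(x)$. The vector $z_t=(x-y)/t$ minimizes $u(x-tz)+t\abs{z}^q/q$. Comparison with $z=0$ shows that $z_t$ is bounded in terms of the Lipschitz constant of $u$. If $u$ is differentiable at $x$, every limit point of $z_t$ minimizes $\abs{z}^q/q-Du(x)\cdot z$, and so $z_t\to A(Du(x))$. Thus the left side of \eqref{eq:diffq} tends to $\int A(Du)\cdot D\psi$.
\end{proof}

\section{The general case}\label{sec:general}

In this section, we prove the equivalence of the three notions.

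\begin{theorem}\label{thm:equiv}
Let $1<p<\infty$, let $f$ satisfy \eqref{eq:f}, and let $u$ be lower semicontinuous and locally bounded. The following are equivalent.
\begin{enumerate}
\item[(i)] $u$ is a weak supersolution to \eqref{eq:main} and $u=u_*$.
\item[(ii)] $u$ is an essential viscosity supersolution.
\item[(iii)] $u$ is an Aleksandrov supersolution.
\end{enumerate}
In particular, every locally bounded viscosity supersolution is a weak supersolution.
\end{theorem}

We need four lemmas. The first is the familiar easy implication for continuous data.

\begin{lemma}\label{lem:easy}
If $f$ is continuous and $v$ is a weak supersolution which is locally bounded below, then $v_*$ is a viscosity supersolution.
\end{lemma}

\begin{proof}
Suppose that the viscosity inequality fails at $x_0$. If (a) fails for $\phi$ with $\phi(x_0)=v_*(x_0)$, let $\varphi=\phi-\abs{x-x_0}^4$. If (b) fails, let $\varphi=v_*(x_0)-a\abs{x-x_0}^q$ with $0<n(aq)^{p-1}<f(x_0)$. In both cases there are $r,c>0$ such that $-\Delta_p\varphi\le f$ weakly in $B_r(x_0)$ and $\varphi+c\le v_*\le v$ a.e.\ in $B_r(x_0)\setminus B_{r/2}(x_0)$. Testing both inequalities with $(\varphi+c-v)_+$ gives $v\ge\varphi+c$ a.e.\ in $B_r(x_0)$. This contradicts $v_*(x_0)=\varphi(x_0)$.
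\end{proof}

\begin{lemma}\label{lem:back}
Every Aleksandrov supersolution $u$, bounded or not, is an essential viscosity supersolution and satisfies $u=u_*$.
\end{lemma}

\begin{proof}
By \eqref{eq:vol}, every null set has a null set of vertices. So for the first claim it suffices to verify (a) and (b) almost everywhere.

A point satisfying the hypothesis of (b) is its own vertex for $t=1$ and some ball $B$ with rational centre and radius. For such a ball let $E=\{y\in B:y\in Y_1(y)\}$. Every Borel set $E'\subset E$ is contained in $V_1(E')$, so \eqref{eq:vol} forces $f\le0$ a.e.\ in $E$.

For (a), we use Lemma \ref{lem:expansion}. It suffices to show that $-\Delta_pP(x_0)\ge f(x_0)$ when $x_0$ is a Lebesgue point of $f$ at which $u$ has a lower Taylor polynomial $P$ with $DP(x_0)\ne0$. Fix $\delta>0$ and let $\phi=P-2\delta\abs{x-x_0}^2$. Choose a ball $B$ centred at $x_0$ such that $D\phi\ne0$ and $u\ge\phi+\delta\abs{x-x_0}^2$ in $\overline B$. For small $r$, the set
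\[
E=\{y\in\overline B:u(y)<\phi(y)+\delta r^2\}
\]
is contained in $B_r(x_0)\Subset B$, and $\abs{E}\ge\frac12\abs{B_{r/2}}$.

For small $t$, the map $\Phi(y)=y+tA(D\phi(y))$ is injective on $\overline B$ and has positive Jacobian. Let $y\in E$ and $x=\Phi(y)$. By Lemma \ref{lem:basic} (ii) applied to $\phi$, any minimizer $y'$ of $\phi+K_t(x-\cdot\,)$ over $\overline B$ is interior if $t$ is small, uniformly in $y$. Then $\Phi(y')=x$, and so $y'=y$. For $z\in Y_t(x)$ it follows that
\[
u(z)+K_t(x-z)\le u(y)+K_t(x-y)<\phi(z)+K_t(x-z)+\delta r^2 ,
\]
that is, $z\in E$. We have shown that $\Phi(E)\subset V_t(E)$. Therefore
\[
\int_E\bigl(1+t\Delta_p\phi+O(t^2)\bigr)\,dy\le\int_E\Bigl(1-\frac{tf}n\Bigr)_+^n\,dy,
\]
and \eqref{eq:dct} gives $\int_E(\Delta_p\phi+f)\,dy\le0$. Divide by $\abs{E}$, and let first $r\to0$ and then $\delta\to0$. This proves (a).

Finally, $u\le u_*$ by semicontinuity. If $u(x_0)<u_*(x_0)$, then $E=\{y\in B:u(y)<u(x_0)+\delta\}$ is null for some $\delta>0$ and some ball $B$ centred at $x_0$. But if $t$ is small and $x$ is close enough to $x_0$, then $Y_t(x)\subset B$ and $u_t(x)<u(x_0)+\delta$. So $V_t(E)$ contains a neighbourhood of $x_0$, contrary to \eqref{eq:vol}.
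\end{proof}

The next lemma replaces the infimum of $f$ over balls by the value of $f$ at the contact point.

\begin{lemma}\label{lem:conv}
Let $u$ be an essential viscosity supersolution, with $f$ bounded above, and let $B'\Subset B\Subset\Omega$ be balls. For small $t$, the function $u_t$ is a weak supersolution in $B'$ with right-hand side
\[
f_t=g_t\circ T_t,\qquad g_t=\frac{f}{1+tf^-/n}.
\]
Moreover, $f_t\to f$ in $L^1(B')$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $t$ be so small that $Y_t(x)\subset B$ for $x\in B'$. Set $f_t(x)=-n/t$ if $u_t$ is not differentiable at $x$ or if $T_t(x)\in N$. These points form a null set. The function $f_t$ is bounded, and it is measurable by Theorem \ref{thm:vol}. We check that $u_t$ satisfies the viscosity inequality at every $x\in B'$.

Let $\phi$ touch $u_t$ from below at $x$, with $D\phi(x)\neq0$. Then $u_t$ is differentiable at $x$, and in the notation of Lemma \ref{lem:jet}, $t\Delta_p\phi(x)=\sum_i b_i\le n$. If $y=T_t(x)\notin N$, then \eqref{eq:harm} gives $\sum_i(1-b_i)\ge n^2/(n-tf(y))$, so that
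\[
-\Delta_p\phi(x)\ge\frac{f(y)}{1-tf(y)/n}\ge g_t(y).
\]
This proves (a). If $u_t$ satisfies the hypothesis of (b) at $x$, then $T_t(x)=x$ and $u(x)=u_t(x)$. Since $u\ge u_t$, the function $u$ satisfies it too, and $f_t(x)\le0$. By Theorems \ref{thm:vol} and \ref{thm:lip}, $u_t$ is a weak supersolution in $B'$.

For $h\in C(\overline B)$, the volume estimate gives
\[
\int_{B'}\abs{f_t-h\circ T_t}\,dx\le\int_B\abs{g_t-h}\Bigl(1+\frac{tf^-}n\Bigr)^n\,dy .
\]
For $t\le1$, the last integrand is at most $\abs{f}(1+f^-)^{n-1}+\abs{h}(1+f^-)^n\in L^1(B)$. Also $h\circ T_t\to h$ uniformly in $B'$. Hence
\[
\limsup_{t\to0}\norm{f_t-f}_{L^1(B')}\le2\norm{f-h}_{L^1(B)},
\]
and the right side can be made arbitrarily small.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $v_j$ be a uniformly bounded increasing sequence of weak supersolutions with right-hand sides $f_j\to f$ in $L^1_{\loc}$. Then $v=\lim v_j$ is a weak supersolution with right-hand side $f$, and $Dv_j\to Dv$ in $L^p_{\loc}$.
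\end{lemma}

\begin{proof}
Let $0\le\eta\in C_0^\infty$ and $L=\sup v$. Testing with $\eta^p(L-v_j)$ shows that $Dv_j$ is bounded in $L^p_{\loc}$. Thus $v\in W^{1,p}_{\loc}$ and $Dv_j\rightharpoonup Dv$. Testing with $\eta(v-v_j)$ gives
\[
\int\eta\,A(Dv_j)\cdot(Dv_j-Dv)\,dx\le\int(v-v_j)\bigl(A(Dv_j)\cdot D\eta-f_j\eta\bigr)\,dx\to0 .
\]
Hence $\int\eta\,(A(Dv_j)-A(Dv))\cdot(Dv_j-Dv)\,dx\to0$. By the usual monotonicity inequalities for $A$, the gradients converge in $L^p_{\loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Theorem \ref{thm:vol} and Lemma \ref{lem:back} show that (ii) and (iii) are equivalent and imply $u=u_*$. In the remaining implications we may assume that $f$ is bounded above, by replacing it with $\min(f,k)$ and letting $k\to\infty$. Then $f\in L^n_{\loc}$.

If (ii) holds, then (i) follows from Lemmas \ref{lem:conv} and \ref{lem:limit}, since $u_t$ increases to $u$.

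Assume (i). Take balls $B\Subset B^*\Subset\Omega$ and functions $f_j\in C(\overline{B^*})$ with $f_j\to f$ in $L^n(B^*)$. Let $v_j$ minimize $\int_{B^*}(\frac1p\abs{Dv}^p-f_jv)\,dx$ among all $v\in u+W^{1,p}_0(B^*)$ with $v\ge u$. Then $v_j$ is a weak supersolution with right-hand side $f_j$, and
\[
\int_{B^*}A(Dv_j)\cdot D(v_j-u)\,dx\le\int_{B^*}f_j(v_j-u)\,dx .
\]
Since $W^{1,p}_0(B^*)$ embeds in the dual of $L^n(B^*)$, we may test the inequality for $u$ with $v_j-u$. Subtracting, we get
\[
\int_{B^*}\bigl(A(Dv_j)-A(Du)\bigr)\cdot D(v_j-u)\,dx\le C\norm{f_j-f}_{L^n}\norm{D(v_j-u)}_{L^p}.
\]
It follows that $v_j\to u$ in $W^{1,p}(B^*)$ and, along a subsequence, a.e. The functions $w_j=(v_j)_*$ satisfy $w_j\ge u$ everywhere and $w_j\to u$ a.e. By Lemma \ref{lem:easy} and Theorem \ref{thm:vol}, they satisfy \eqref{eq:vol} with $f_j$.

Let $O\subset B$ be open, and let $x$ be a point with $Y_t(x)=\{y\}$ and $y\in O$. Because $u(y)=u_*(y)$, there are points $z$ arbitrarily close to $y$ at which $u(z)$ is arbitrarily close to $u(y)$ and $w_j(z)\to u(z)$. Thus $\limsup_j(w_j)_t(x)\le u_t(x)$. Since $w_j\ge u$, the minimizers defining $(w_j)_t(x)$ form a minimizing sequence for $u+K_t(x-\cdot\,)$. They converge to $y$, and so they eventually lie in $O$. Fatou's lemma now gives
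\[
\abs{V_t(O)}\le\liminf_{j\to\infty}\int_O\Bigl(1-\frac{tf_j}n\Bigr)_+^n\,dy=\int_O\Bigl(1-\frac{tf}n\Bigr)_+^n\,dy .
\]
By outer regularity, (iii) holds.
\end{proof}

For bounded data the exceptional set can be absorbed into $f$.

\begin{corollary}
Let $f$ be bounded and measurable, and let $u$ be lower semicontinuous and locally bounded. Then $u$ is a weak supersolution with $u=u_*$ if and only if it is a viscosity supersolution after $f$ has been changed on a null set.
\end{corollary}

\begin{proof}
Set $f=-\sup\abs{f}$ on the exceptional set $N$, and apply Lemma \ref{lem:easy} with this constant right-hand side. The converse is part of Theorem \ref{thm:equiv}.
\end{proof}

\section{The case $f\notin L^n$}\label{sec:example}

Below the exponent $n$, a singular measure can be hidden from all test functions. This happens even for the Laplacian.

\begin{theorem}\label{thm:example}
Let $n\ge2$ and $\Omega=(-1,1)^n$. There is a Lipschitz function $u$ with the following property. For every $1<p<\infty$ there is $f\colon\Omega\to\R$, belonging to $L^s(\Omega)$ for all $s<n$, such that $u$ is a viscosity solution to \eqref{eq:main} but not a weak supersolution.
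\end{theorem}

The function will have a convex kink on part of the hyperplane $H=\{x_1=0\}$. We add narrow pits at a sequence of scales, so that a test function can only touch inside a pit, and we remove the kink there.

\begin{proof}
Let $\Lambda=\{0\}\times\pi\mathbb Z^{n-1}$ and
\[
\Psi=1-e^{-\lambda\varrho},\qquad \varrho(x)=\bigl(x_1^2+\sin^2x_2+\dots+\sin^2x_n\bigr)^{1/2}.
\]
We claim that there are $\lambda\ge1$ and $c>0$ such that at each point of $H\setminus\Lambda$,
\begin{equation}\label{eq:signs}
\partial_{11}\Psi\ge c\qquad\text{and}\qquad\partial_{ee}\Psi\le-c\quad\text{for some unit vector }e\in H.
\end{equation}
On $H$ we have $\partial_{11}\Psi=\lambda e^{-\lambda\varrho}/\varrho$ and $\partial_{ee}\Psi=\lambda e^{-\lambda\varrho}(\varrho_{ee}-\lambda\varrho_e^2)$, and $\varrho$ is bounded. Near a point of $\Lambda$, take $e$ radial; then $\varrho_e\to1$ and $\varrho_{ee}\to0$. At a critical point of $\varrho$ in $H\setminus\Lambda$, some $\sin^2x_i$ equals $1$, and $\varrho_{ii}<0$ nearby. On the rest of $H$, the tangential gradient of $\varrho$ is bounded away from zero and $D^2\varrho$ is bounded. So a large $\lambda$ gives \eqref{eq:signs}.

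Fix a smooth $\zeta\colon[0,\infty)\to[0,1]$ with $\zeta=0$ on $[0,2]$ and $\zeta=1$ on $[3,\infty)$. We shall choose positive numbers $M_k,r_k,\delta_k,h_k$ in this order, inductively in $k\ge1$. Write
\[
d_k(x)=\dist(x,r_k\Lambda),\qquad D_k=\{d_k\le3\delta_k\},\qquad \Sigma_k=\Sigma_{k-1}\cap\{d_k\ge2\delta_k\},
\]
where $\Sigma_0=H$. Let $0\le\eta_k\le1$ be a smooth function that equals $1$ within distance $r_k$ of $\Sigma_{k-1}$, vanishes at distance $2r_k$ and beyond, and satisfies $\abs{D^j\eta_k}\le Cr_k^{-j}$ for $j=1,2$. Set
\[
\psi_k(x)=M_kr_k^2\,\eta_k(x)\,\zeta(2d_k(x)/\delta_k)\,\Psi(x/r_k).
\]
If $3\delta_k<r_k$, then $\psi_k$ is smooth with bounded Hessian, and with $C$ depending only on $n$,
\[
\abs{\psi_k}\le M_kr_k^2,\qquad\abs{D\psi_k}\le CM_kr_k,\qquad\abs{D^2\psi_k}\le\frac{CM_kr_k}{d_k}\mathbf 1_{\{\abs{x_1}\le2r_k\}}.
\]
In particular, $\int_\Omega\abs{D^2\psi_k}^s\,dx\le C(n,s)M_k^sr_k$ for $1\le s<n$ and $r_k\le1$, whatever the value of $\delta_k$.

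Put $s_k=n-1/k$, and write $\Delta^2_hv(x)=v(x+h)+v(x-h)-2v(x)$. The parameters are chosen as follows.
\begin{enumerate}
\item $M_k\ge1$ is so large that $cM_k/2\ge k+4+\sum_{j<k}\norm{D^2\psi_j}_\infty$.
\item $r_k$ is so small that $M_kr_k\le2^{-k}$, $\norm{D^2\psi_k}_{L^{s_k}(\Omega)}\le2^{-k}$, and $M_kr_k^2\le2^{-k}h_j^2$ for all $j<k$.
\item $\delta_k<r_k/3$ is so small that $\delta_k\le\delta_{k-1}/2$ when $k\ge2$, and
\[
\norm{\delta_k^{-1}\mathbf 1_{D_k}}_{L^{s_k}(\Omega)}\le2^{-k},\qquad
\Hm(D_k\cap H\cap\Omega)\le2^{-k-1}\Hm(H\cap\Omega).
\]
This is possible because $\abs{D_k\cap\Omega}\le Cr_k^{1-n}\delta_k^n$ and $s_k<n$.
\item $h_k\le1/k$ is so small that at every $x\in\Sigma_k$,
\[
\Delta^2_{h_ke_1}\psi_k(x)\ge\tfrac c2M_kh_k^2,\qquad\Delta^2_{h_ke}\psi_k(x)\le-\tfrac c2M_kh_k^2
\]
for some unit vector $e\in H$. This is possible by \eqref{eq:signs}, since $\psi_k=M_kr_k^2\Psi(\cdot/r_k)$ within distance $\delta_k/2$ of $\Sigma_k$, where its third derivatives are bounded.
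\end{enumerate}
Now define
\[
\chi=\prod_k\zeta(d_k/\delta_k),\qquad\psi=\sum_k\psi_k,\qquad v=\chi\abs{x_1}+\psi,\qquad\Sigma=\bigcap_k\Sigma_k .
\]

The function $\psi$ is of class $C^1$. Near a point outside $\Sigma$, only finitely many $\psi_k$ are nonzero, and either $\chi$ vanishes identically, or $x_1\ne0$ and the product is finite. So $v$ is smooth outside $\Sigma$. Since $\abs{x_1}\le3\delta_k$ on $D_k$ and the $\delta_k$ decrease geometrically, we have $\abs{x_1}\sum_k\delta_k^{-1}\mathbf 1_{D_k}\le6$. Therefore $v$ is Lipschitz, and outside $H$,
\[
\abs{D^2v}\le C\sum_k\delta_k^{-1}\mathbf 1_{D_k}+\sum_k\abs{D^2\psi_k}.
\]
The right side belongs to $L^s(\Omega)$ for all $s<n$.

Let $u=Lx_1+v$, where $L=1+\operatorname{Lip}v$. Then $\partial_1u\ge1$ a.e., so neither $u$ nor $-u$ ever satisfies the hypothesis of (b). Put $f=-\Delta_pu$ outside $\Sigma$ and $f=0$ on $\Sigma$. Since $\abs{f}\le C\abs{D^2v}$, we have $f\in L^s(\Omega)$ for $s<n$. At $x\in\Sigma$, conditions (1), (2) and (4) give, for every $k$,
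\[
\Delta^2_{h_ke_1}u(x)\ge kh_k^2\qquad\text{and}\qquad\Delta^2_{h_ke}u(x)\le-kh_k^2 .
\]
Here we used that $\chi\abs{x_1}$ is nonnegative and vanishes on $H$. Thus no $C^2$ function touches $u$ at a point of $\Sigma$ from either side, and $u$ is a viscosity solution.

On the other hand, $A(Du)$ belongs to $W^{1,1}$ in each half of $\Omega\setminus H$. By (3), almost every line perpendicular to $H$ meets only finitely many of the sets $D_k$. The traces of $Du$ on $H$ are therefore $(L\pm\chi)e_1+D\psi$. Since $A_1(\xi)$ is strictly increasing in $\xi_1$, the jump $\omega$ of $A_1(Du)$ across $H$ is nonnegative, and it is positive where $\chi>0$. By (3), this happens on at least half of $H\cap\Omega$. In the sense of distributions,
\[
-\Delta_pu=f-\omega\,\Hm|_H ,
\]
and so $u$ is not a weak supersolution.
\end{proof}

\section{Measure data}\label{sec:measure}

For a ball $B\Subset\Omega$ and Borel sets $E\subset B$, we define the rate of volume loss
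\[
\nu_t(E)=\frac{\abs{E}-\abs{V_t(E)}}{t}.
\]
No boundedness is assumed in this section.

\begin{theorem}\label{thm:riesz}
An admissible function $u$ is $p$-superharmonic if and only if $\nu_t\ge0$ for all $B$ and $t$. In that case $\nu_t$ converges weakly in $B$ to the Riesz measure of $u$ as $t\to0$.
\end{theorem}

\begin{proof}
If $u$ is $p$-superharmonic, Lemma \ref{lem:easy} applied to its truncations shows that it is a viscosity supersolution with $f\equiv0$. So $\nu_t\ge0$ by Theorem \ref{thm:vol}. Conversely, if $\nu_t\ge0$, then by Lemmas \ref{lem:back} and \ref{lem:conv}, $u$ is locally an increasing limit of the continuous weak supersolutions $u_t$. Hence it is $p$-superharmonic.

We next show that
\begin{equation}\label{eq:flux}
A(Du_t)\to A(Du)\qquad\text{in }L^1_{\loc}(B).
\end{equation}
Lemma \ref{lem:limit}, applied to $\min(u_t,k)$, shows that $Du_t\to Du$ locally in measure. After adding a constant, we have $1\le u_t\le u$ in $B$. Let $0<\delta<p-1$ and $0\le\eta\in C_0^\infty(B)$. Testing with $\eta^pu_t^{-\delta}$ gives, for small $t$,
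\[
\int\eta^pu_t^{-1-\delta}\abs{Du_t}^p\,dx\le C\int u^{p-1}\abs{D\eta}^p\,dx .
\]
For $p-1<s<p$, H\"older's inequality then yields
\[
\int\eta^s\abs{Du_t}^s\,dx\le C\Bigl(\int_Bu^{(1+\delta)s/(p-s)}\,dx\Bigr)^{1-s/p}.
\]
The right side is finite if $\delta$ and $s-(p-1)$ are small. Thus $A(Du_t)$ is locally uniformly integrable, and \eqref{eq:flux} follows.

Let $\psi\in C_0^\infty(B)$, and let $B'\Subset B$ be a ball containing its support. By Lemma \ref{lem:basic} (ii), for small $t$,
\begin{align*}
\int\psi\,d\nu_t&=\int_{B'}\frac{\psi(x)-\psi(T_t(x))}t\,dx\\
&=\int_0^1\!\!\int_{B'}A(Du_t)\cdot D\psi\bigl(x+\theta(T_t(x)-x)\bigr)\,dx\,d\theta ,
\end{align*}
and $T_t(x)\to x$ uniformly in $B'$. By \eqref{eq:flux}, the limit is $\int A(Du)\cdot D\psi\,dx$. Since the measures $\nu_t$ are nonnegative, they converge weakly.
\end{proof}

The two parts of the Riesz measure can be read off separately. Lower Taylor polynomials are defined before Lemma \ref{lem:expansion}.

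\begin{theorem}\label{thm:pointwise}
Let $u$ be $p$-superharmonic, with Riesz measure $\mu=m\,dx+\mu^s$, where $\mu^s$ is singular.
\begin{enumerate}
\item[(i)] At a.e.\ $x_0\in\Omega$, one of the following holds:
\begin{itemize}
\item $u$ has a lower Taylor polynomial $P$ at $x_0$, with $DP(x_0)\ne0$ and $-\Delta_pP(x_0)=m(x_0)$;
\item $u(x)\ge u(x_0)-o(\abs{x-x_0}^q)$ and $m(x_0)=0$.
\end{itemize}
\item[(ii)] There is $c(n)>0$ such that for every ball $B\Subset\Omega$ and every open set $U\Subset B$,
\begin{equation}\label{eq:sing}
c(n)\,\mu^s(U)\le\limsup_{t\to0}\frac{\abs{U\setminus C_t}}t\le\mu^s(\overline U).
\end{equation}
\end{enumerate}
In particular, $\mu$ is absolutely continuous if and only if $\abs{U\setminus C_t}=o(t)$ for all such $B$ and $U$.
\end{theorem}

\begin{proof}
The idea is to apply Theorem \ref{thm:vol} with the pointwise $p$-Laplacian of $u$ itself as the right-hand side. This requires a theorem for discontinuous data.

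Suppose that some test function as in (a) exists at $x_0$, and that the hypothesis of (b) fails there. Then we let $g(x_0)$ be the infimum of $-\Delta_p\phi(x_0)$ over these test functions. At all other points we put $g=0$. The function $g$ is finite and nonnegative, and $u$ is a viscosity supersolution with right-hand side $g$. By Lemma \ref{lem:expansion}, $g$ is measurable: it equals $-\Delta_pP$ where $u$ has a lower Taylor polynomial with nonzero gradient, and it vanishes a.e.\ elsewhere. Since $V_t(E)=V_t(E\cap C_t)$, Theorem \ref{thm:vol} gives
\begin{equation}\label{eq:lower}
\nu_t(E)\ge\frac{\abs{E\setminus C_t}}t+\int_{E\cap C_t}\frac1t\Bigl(1-\Bigl(1-\frac{tg}n\Bigr)_+^n\Bigr)\,dy .
\end{equation}
For compact $E\subset B$ we have $\limsup_{t\to0}\nu_t(E)\le\mu(E)$. Hence the sets $C_t$ increase to almost all of $B$, and Fatou's lemma yields
\begin{equation}\label{eq:fatou}
\limsup_{t\to0}\frac{\abs{E\setminus C_t}}t+\int_Eg\,dy\le\mu(E).
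\end{equation}
In particular, $g\le m$ a.e. By Lemmas \ref{lem:flat} and \ref{lem:expansion}, at a.e.\ point of $C_t$ either $u$ has a lower Taylor polynomial with nonzero gradient, or it satisfies the hypothesis of (b).

To prove (i), it remains to show that $m\le g$ a.e. If $u$ is locally bounded, it is a weak supersolution with right-hand side $m$, and the claim follows from Theorem \ref{thm:equiv}. This covers $p>n$. In general, $u$ is locally a renormalized solution \cite{kkt}. This implies that
\[
\int A(Du)\cdot D\bigl(h(u)\psi\bigr)\,dx=\int h(u)\psi\,d\mu_0
\]
for $\psi\in C_0^\infty(\Omega)$ and Lipschitz functions $h$ that vanish for large arguments. Here $\mu_0\ge m\,dx$ is the part of $\mu$ that does not charge sets of zero $p$-capacity. Let $h\ge0$ be nonincreasing and let it increase to $\mathbf 1_{(-\infty,k)}$. We find that $\min(u,k)$ is a weak supersolution with right-hand side $m\mathbf 1_{\{u<k\}}$. Theorem \ref{thm:equiv} now gives $m\le g$ a.e.\ in $\{u<k\}$, and (i) follows. The upper bound in \eqref{eq:sing} is \eqref{eq:fatou} with $E=\overline U$.

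For the lower bound, put $\sigma=A(DP)$ and $S=DA(DP)D^2P$ at the points where $u$ has a lower Taylor polynomial $P$ with nonzero gradient. Elsewhere put $\sigma=0$ and $S=0$. By Lemma \ref{lem:expansion}, $\sigma$ is approximately differentiable a.e., with derivative $S$, and $\tr S=-g$. For a.e.\ $y\in C_t$, the point $y+t\sigma(y)$ is a vertex of $y$. Almost every vertex has only one contact point, so the area formula gives
\[
\abs{V_t(U)}\ge\int_{U\cap C_t}\det(I+tS)\,dy .
\]
Let $\tau(y)=\sup\{t:y\in C_t\}$. Comparing $P$ with the barriers that touch at $y$, we see that the eigenvalues of $S$, which are real, are at least $-1/\tau$. Their sum is nonpositive, so their absolute values are at most $n/\tau$. On $C_t$ we thus have $\det(I+tS)\ge1-tg-C(n)t^2\tau^{-2}$. Moreover,
\[
\int_{U\cap C_t}\tau^{-2}\,dy\le\int_t^\infty2s^{-3}\abs{U\setminus C_s}\,ds .
\]
It follows that
\[
\nu_t(U)\le\frac{\abs{U\setminus C_t}}t+\int_Ug\,dy+2C(n)\,t\int_t^\infty s^{-3}\abs{U\setminus C_s}\,ds .
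\]
Denote the upper limit in \eqref{eq:sing} by $\ell$. Letting $t\to0$, we obtain
\[
\mu(U)\le\liminf_{t\to0}\nu_t(U)\le(1+2C(n))\,\ell+\int_Um\,dy ,
\]
which is the required lower bound.
\end{proof}

\begin{remark}
The constant one in \eqref{eq:sing} cannot be improved for any $n$ or $p$. For $u=-\abs{x_1}$ we have $\mu=2\Hm|_{\{x_1=0\}}$, and $U\setminus C_t=U\cap\{\abs{x_1}<t\}$ for small $t$.
\end{remark}

\appendix

\section{Infimal convolutions}\label{sec:app}

Throughout this appendix, $u$ is an arbitrary admissible function. No equation is used.

\begin{lemma}\label{lem:basic}
Let $B\Subset\Omega$ be a ball.
\begin{itemize}
\item[(i)] The function $u_t$ is locally Lipschitz, and $Y_t$ has nonempty values and a closed graph. If $u_t(x+h)\ge u_t(x)+\xi\cdot h+o(\abs{h})$, then $u_t$ is differentiable at $x$ and $Y_t(x)=\{x-tA(\xi)\}$.
\item[(ii)] Let $F\subset B$ be compact and $\delta>0$. For all small $t$, if $y\in Y_t(x)$ and one of the points $x,y$ lies in $F$, then $\abs{x-y}<\delta$.
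\item[(iii)] As $t$ decreases to $0$, $u_t$ increases to $u$ in $B$.
\item[(iv)] For each $t$, a.e.\ point of $B$ has at most one vertex.
\item[(v)] The sets $C_t$ are Borel, and $C_t\subset C_s$ for $s<t$.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertions of (i) follow from the compactness of $\overline B$ and the semicontinuity of $u$. If $y\in Y_t(x)$, the $C^1$ function $u(y)+K_t(\,\cdot-y)$ touches $u_t$ from above at $x$. So $u_t$ is differentiable at $x$ with $\xi=DK_t(x-y)$, and \eqref{eq:dual} determines $y$.

For (ii), we may assume $\delta<\dist(F,\partial B)$. Choose a finite set $Q\subset B$ on which $u$ is finite and which is $\delta/4$-dense in $\overline B$. If $\abs{x-y}\ge\delta$, then in either case there is $z\in Q$ with $\abs{x-z}\le\abs{x-y}-\delta/2$. Hence
\[
\frac{(\delta/2)^q}{q\,t^{q-1}}\le K_t(x-y)-K_t(x-z)\le\max_Qu-\min_{\overline B}u ,
\]
which is impossible for small $t$. Claim (iii) follows from (ii) and semicontinuity.

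For (iv), fix $R>0$ and consider the locally Lipschitz function
\[
w(y)=\sup_{\abs{x}\le R}\bigl(u_t(x)-K_t(x-y)\bigr),
\]
which satisfies $w\le u$ in $B$. If $x$ is a vertex of $y$ and $\abs{x}\le R$, the supremum is attained at $x$. If $w$ is differentiable at $y$, it follows that $x=y+tA(Dw(y))$. Now use Rademacher's theorem and let $R\to\infty$.

Finally, $C_t$ is $\sigma$-compact by (i). The point $y+tz$ is a vertex of $y$ if and only if
\[
u(y+k)-u(y)\ge-\frac tq\bigl(\abs{z-k/t}^q-\abs{z}^q\bigr)\qquad\text{whenever }y+k\in\overline B .
\]
By convexity, the right side is nondecreasing in $t$. This proves (v).
\end{proof}

The next lemma deals with the contact points at which the barrier has zero gradient.

\begin{lemma}\label{lem:flat}
At a.e.\ point $x$ of $Z=\{z\in B:z\in Y_t(z)\}$ we have $u(y)\ge u(x)-o(\abs{y-x}^q)$ as $y\to x$.
\end{lemma}

\begin{proof}
Let $x\in Z$ be a density point of $Z$, and fix an integer $k\ge1$. If $r=\abs{y-x}$ is small, then for $1\le j\le k$ there is $z_j\in Z$ within distance $r/k$ of $x+\frac jk(y-x)$. Put $z_0=x$ and $z_{k+1}=y$. For $0\le j\le k$ we have $u(z_{j+1})\ge u(z_j)-K_t(z_j-z_{j+1})$. Summing, we obtain
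\[
u(y)\ge u(x)-\frac{(k+1)(3r/k)^q}{q\,t^{q-1}} .
\]
Since $q>1$, the coefficient of $r^q$ tends to zero as $k\to\infty$.
\end{proof}

A polynomial $P$ of degree at most two is a \emph{lower Taylor polynomial} of $u$ at $x_0$ if $P(x_0)=u(x_0)$, if $u\ge P-o(\abs{x-x_0}^2)$, and if $u=P+o(\abs{x-x_0}^2)$ along a set of density one at $x_0$. The last condition makes $P$ unique. It also shows that every $C^2$ function $\phi$ touching $u$ from below at $x_0$ satisfies $D\phi(x_0)=DP(x_0)$ and $D^2\phi(x_0)\le D^2P$.

\begin{lemma}\label{lem:expansion}
Let $G$ be the set of points at which some $C^2$ function touches $u$ locally from below. Then $G$ is a Borel set, and $u$ has a lower Taylor polynomial $P_x$ at a.e.\ $x\in G$. The map $x\mapsto DP_x(x)$ is approximately differentiable a.e.\ in $G$, with derivative $D^2P_x$.
\end{lemma}

\begin{proof}
Let $D\Subset\Omega$ be a ball with rational centre and radius, and let $k$ be a positive integer. Denote by $\Gamma$ the supremum of all affine functions lying below $u+k\abs{x}^2$ in $D$. It is convex, and it is finite in $D$ because $u$ is finite on a dense set. The set $G$ is the union of the countably many sets $\{x\in D:\Gamma(x)=u(x)+k\abs{x}^2\}$. At a density point of such a set at which the conclusions of Aleksandrov's theorem hold for $\Gamma$, the Taylor polynomial of $\Gamma-k\abs{x}^2$ has all the stated properties.
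\end{proof}

\end{document}
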